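\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\dmax}{d^{\max}}
\newcommand{\dplus}{d^{+}}
\newcommand{\tO}{\tilde{O}}

\title{One Ball Suffices: A Short Proof of the 2-Approximation\\ for Diameter under the Meet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meet-distance of two vertices in a directed graph is the cost of bringing them to a common vertex, measured by either the longer of the two trips or their sum. Kirkpatrick, Kuszmaul, Temirzinova and Vassilevska Williams recently showed that both resulting diameters can be 2-approximated in $\tO(m\sqrt n)$ time. Their proof repeatedly shrinks a set of candidate endpoints, guided by estimates of neighborhood sizes.

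We give a short, self-contained proof of their theorem. It suffices to take the largest meet-eccentricity over a random sample and one ball around the vertex farthest from that sample. The approximation guarantee holds for every outcome of the sampling, so a known construction also makes the algorithm deterministic.
\end{abstract}

\section{Introduction}
Choosing a place for several agents to gather is a classical problem in network location. Its two usual objectives, the longest trip and the total travel, go back to Hakimi~\cite{Hak64}. Kirkpatrick, Kuszmaul, Temirzinova and Vassilevska Williams~\cite{KKTV26} turned these objectives into distances. For a directed weighted graph $G=(V,E)$ with shortest-path distance $d$, they set
\[
\dmax(u,v)=\min_{z\in V}\max\{d(u,z),d(v,z)\},
\qquad
\dplus(u,v)=\min_{z\in V}\bigl(d(u,z)+d(v,z)\bigr).
\]
The largest values of these functions are the meet$^{\max}$-diameter and the meet$^{+}$-diameter.

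The main theorem of~\cite{KKTV26}, their Theorem~1, is a 2-approximation to both diameters in $\tO(m\sqrt n)$ time. A separate theorem there, which we neither use nor reprove, shows that a better constant requires $m^{2-o(1)}$ time under the Strong Exponential Time Hypothesis. Their algorithm guesses the diameter and then prunes a set of possible endpoints for $\tO(\sqrt n)$ rounds, calling Cohen's size estimator~\cite{Coh97} in each round. We know of no other proof of the theorem.

For ordinary distances there is an older and simpler scheme: sample vertices, find the vertex farthest from the sample, and search from the sample and from that vertex's nearest neighbors. It is due to Roditty and Vassilevska Williams~\cite{RV13}, building on Aingworth, Chekuri, Indyk and Motwani~\cite{ACIM99}. It has since been used for directed radius~\cite{AVW16} and eccentricities~\cite{BRSVW18}, and as a way to construct small dominating sets~\cite{CGR16,CG18}.

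\subsection{Our Results}
We show that this scheme already 2-approximates both meet-diameters, although neither meet-distance is a metric. This proves the theorem of~\cite{KKTV26} in full (Theorem~\ref{thm:main}), using only Dijkstra's algorithm and a union bound. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Proof in~\cite{KKTV26}} & \textbf{This proof}\\
\midrule
Guess for the diameter & binary search & none\\
Shrinking of a candidate set & $\tO(\sqrt n)$ rounds & none\\
Neighborhood size estimation & in every round & none\\
Approximation guarantee holds & with high probability & always\\
\bottomrule
\end{tabular}
\caption{Two proofs of the $\tO(m\sqrt n)$-time 2-approximation.}\label{tab:compare}
\end{table}

The scheme itself is not ours. Its closest earlier use is the source radius algorithm of Abboud, Vassilevska Williams and Wang~\cite{AVW16}, whose argument ours resembles. The preliminary facts in Section~\ref{sec:prelim} come from~\cite{KKTV26}, and we include their proofs. Our contribution is to connect the two through Lemma~\ref{lem:cover}. As a by-product we obtain a deterministic algorithm with the same guarantees (Corollary~\ref{cor:det}).

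\subsection{Technical Overview}
Let $D$ be the meet-diameter. Any two vertices can meet, so the outgoing balls of radius $D$ pairwise intersect. In other words, \emph{each ball is a hitting set for all the balls}. Now sample $\tO(\sqrt n)$ vertices. Either the sample hits every ball, or it misses one. A missed ball is small with high probability, and it hits every ball. Either way we have a small set that every vertex can reach cheaply, and the eccentricities of this set determine $D$ up to a factor of 2. Looking at the vertex farthest from the sample handles all radii at once, so $D$ need not be guessed.

The last case of the proof in~\cite{KKTV26} also arrives at a far vertex $w$ with a small ball. There, only the eccentricity of $w$ is computed, and the shrinking phase is what forces it to be large. Computing the eccentricities of the whole ball fits in the same time bound and makes that phase unnecessary.

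\section{Preliminaries}\label{sec:prelim}
As in~\cite{KKTV26}, the graph has $n\ge2$ vertices, $m$ edges, and integer weights in $[0,M]$ with $M=\mathrm{poly}(n)$. Distances may be infinite. We assume $m\ge n-1$, since otherwise two vertices in different weak components witness an infinite meet-diameter. Let $d(u,S)=\min_{s\in S}d(u,s)$. One Dijkstra search from $S$ in the reversed graph gives $d(u,S)$ for all $u$.

Throughout, $\delta$ is either $\dmax$ or $\dplus$, and
\[
\ecc(x)=\max_{y\in V}\delta(x,y),\qquad D=\max_{x\in V}\ecc(x).
\]

\subsection{Two Simple Inequalities}
\begin{lemma}\label{lem:basic}
For all $u,v,x\in V$:
\begin{enumerate}
\item[(a)] some vertex $z$ has $d(u,z)\le\delta(u,v)$ and $d(v,z)\le\delta(u,v)$;
\item[(b)] $\delta(u,v)\le d(u,x)+\delta(x,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $z$ attaining the minimum that defines $\delta(u,v)$. For (b), take $z$ attaining the minimum that defines $\delta(x,v)$. Since $d(u,z)\le d(u,x)+d(x,z)$, replacing $x$ by $u$ raises the cost of meeting at $z$ by at most $d(u,x)$.
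\end{proof}

\subsection{Computing Eccentricity}
\begin{lemma}\label{lem:ecc}
Given $x$, one can find $\ecc(x)$, and a vertex $y$ with $\delta(x,y)=\ecc(x)$, in $\tO(m)$ time.
\end{lemma}
\begin{proof}
First compute $d(x,z)$ for all $z$.

For $\dplus$, add a vertex $t$ and an edge $(z,t)$ of weight $d(x,z)$ for each $z$ reachable from $x$. The distance from $y$ to $t$ is $\min_z(d(y,z)+d(x,z))=\dplus(x,y)$, so one search into $t$ gives all these values.

For $\dmax$, note that $\dmax(x,y)\le r$ exactly when $d(y,\{z:d(x,z)\le r\})\le r$. Thus one search lists all $y$ with $\dmax(x,y)>r$. Any vertex listed for $r=nM$ witnesses $\ecc(x)=\infty$. If there is none, binary search finds the least integer $r\ge0$ whose list is empty. Then $\ecc(x)=r$, attained by any vertex listed for $r-1$, or by $x$ if $r=0$.
\end{proof}

\section{Diameter Approximation}
We first prove the main theorem and then remove the randomness from it.

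\subsection{The Approximation Algorithm}
\begin{theorem}\label{thm:main}
For either meet-distance, there is a randomized algorithm that returns a pair of vertices and their meet-distance $L$, where always $L\le D\le 2L$. It runs in $\tO(m\sqrt n)$ time, both with high probability and in expectation.
\end{theorem}

Let $q=\lceil\sqrt{n\ln n}\,\rceil\le n$. The algorithm has three steps.
\begin{enumerate}
\item Form $S$ by drawing $2q$ vertices independently and uniformly at random.
\item Find a vertex $w$ maximizing $d(w,S)$, and let
\[
T=\{z\in V: d(w,z)<d(w,S)\},\qquad X=S\cup T\cup\{w\}.
\]
\item Return $L=\max_{x\in X}\ecc(x)$ and a pair attaining it.
\end{enumerate}

\begin{lemma}[Covering lemma]\label{lem:cover}
For any nonempty $S$, every vertex $a$ satisfies $d(a,X)\le\ecc(w)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(a), some $z$ has $d(a,z)\le\ecc(w)$ and $d(w,z)\le\ecc(w)$. If $z\in T$, we are done. Otherwise, the choice of $w$ and the definition of $T$ give
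\[
d(a,S)\le d(w,S)\le d(w,z)\le\ecc(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Approximation.} Clearly $L\le D$. Given any $a,b\in V$, Lemma~\ref{lem:cover} provides $x\in X$ with $d(a,x)\le\ecc(w)\le L$. By Lemma~\ref{lem:basic}(b),
\[
\delta(a,b)\le d(a,x)+\delta(x,b)\le L+\ecc(x)\le 2L.
\]
Hence $D\le2L$. No step subtracts distances, so this includes the case $D=\infty$.

\emph{Running time.} Step~2 takes two Dijkstra searches, and Step~3 takes $\tO(m|X|)$ time by Lemma~\ref{lem:ecc}. To bound $|X|$, fix for each $v$ an ordering of $V$ by nondecreasing $d(v,\cdot)$, independently of $S$. The sample misses the first $q$ vertices of one ordering with probability
\[
(1-q/n)^{2q}\le e^{-2q^2/n}\le n^{-2}.
\]
So with probability at least $1-1/n$ it hits the first $q$ vertices of all $n$ orderings. In the ordering of $w$, every vertex of $T$ precedes every vertex of $S$. On this event, therefore, $|T|<q$ and $|X|\le3q=\tO(\sqrt n)$. Since always $|X|\le n$, we also have $\mathbb{E}|X|\le 3q+1$.
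\end{proof}

Drawing $cq$ vertices, for a constant $c\ge2$, lowers the probability that $|T|\ge q$ to at most $n^{1-c}$. Aborting on that event gives a Monte Carlo algorithm with worst-case time $\tO(m\sqrt n)$.

\subsection{A Deterministic Version}
Randomness served only to keep $T$ small. It can be replaced by the following special case of a result of Kirkpatrick, Roditty, Qi and Vassilevska Williams, which builds on~\cite{RTZ05}. Theorem~\ref{thm:main} does not depend on it.

\begin{lemma}[{\cite[Theorem 1.2]{KRQV26}}]\label{lem:det}
Given a directed graph with positive weights, one can deterministically compute in $\tO(m\sqrt n)$ time a nonempty set $S$ of $O(\sqrt n\log n)$ vertices such that $|\{z:d(v,z)<d(v,S)\}|=O(\sqrt n)$ for every vertex $v$.
\end{lemma}

\begin{corollary}\label{cor:det}
Both meet-diameters can be 2-approximated deterministically in $\tO(m\sqrt n)$ time.
\end{corollary}
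\begin{proof}
Replace each weight $c$ by $nc+1>0$, call the new distances $d'$, and obtain $S$ from Lemma~\ref{lem:det}. Run Steps~2 and~3 with this $S$ and the original weights. The approximation guarantee holds for any nonempty $S$. For $z\in T$, integrality of the weights gives
\[
d'(w,z)\le n\,d(w,z)+n-1<n\,d(w,S)\le d'(w,S).
\]
Thus $|T|=O(\sqrt n)$, and the running time follows from Lemma~\ref{lem:ecc}.
\end{proof}

\end{document}
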